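\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\eps}{\varepsilon}

\title{The smallest chiral polytopes of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest chiral polytopes are known in ranks $3$ to $6$, and a chiral polytope of rank $n\geq8$ is known to have at least $48(n-2)(n-2)!$ flags.
We show that, when $n$ is a sufficiently large multiple of $4$, the smallest chiral polytopes of rank $n$ have exactly $2^n\,n!$ flags.
In all the other large ranks we determine the minimum up to a bounded factor: its order of magnitude is $2^\nu\,\nu!$, where $\nu$ is the largest even integer not exceeding $n$.
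\end{abstract}

\maketitle

\section{Introduction}

Abstract polytopes are partially ordered sets modelled on the face lattices of convex polytopes.
Two classes have been studied more than any other: the regular polytopes, which have all possible symmetries, and the chiral polytopes, which have all possible rotations and no reflection.
For either class, one may ask how small a member of given rank can be.
In the regular case this was answered by Conder~\cite{Conder}. If no entry of the Schl\"afli symbol is $2$, the least number of flags in rank $n\geq9$ is $2\cdot4^{n-1}$.

The chiral case has proved harder (see~\cite{Survey} for background and~\cite{Cun} for the problem itself).
Let $f(n)$ be the least number of flags of a chiral polytope of rank $n$.
The values $f(3)=40$, $f(4)=240$ and $f(5)=1440$ are given by Conder, Hubard and Pisanski in~\cite{CHP}, and Conder and Zhang~\cite{CZ} showed that $f(6)=18432$.
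Pellicer~\cite{Pel} proved by a recursive construction that $f(n)$ is always finite. Examples of every large rank with alternating or symmetric groups were later found by Conder, Hubard and O'Reilly-Regueiro~\cite{CHO}.
In the other direction, Cunningham~\cite{Cun} showed that $f(n)\geq48(n-2)(n-2)!$ for $n\geq8$.
We know of no better lower bound, and of no upper bound of comparable size.

Our goal is to determine $f(n)$ for large $n$. We obtain the following result.

\begin{thm}\label{main}
Let $n\geq4$ and $\nu:=2\lfloor n/2\rfloor$.
\begin{enumerate}
\item\label{main1} If $n\equiv0\pmod4$, there is a chiral $n$-polytope of type $\{8,3,\ldots,3\}$ with $2^n\,n!$ flags.
\item\label{main2} There is a chiral $n$-polytope with at most $c\cdot2^\nu\,\nu!$ flags, where $c=2^5$ if $n\equiv1\pmod4$ and $c=2^{39}$ if $n\equiv2,3\pmod4$.
\item\label{main3} If $n$ is sufficiently large, every chiral $n$-polytope has at least $2^\nu\,\nu!$ flags.
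\end{enumerate}
In particular, $f(n)=\Theta(2^\nu\,\nu!)$, and $f(n)=2^n\,n!$ for every sufficiently large multiple $n$ of $4$.
\end{thm}

Note that the growth of $f$ depends on parity: $f(2k+1)/f(2k)$ is bounded, whereas $f(2k+2)/f(2k+1)$ has order $k^2$.
The values of $f(4)$ and $f(6)$ show that part~\eqref{main3} needs some restriction on $n$.
Our proof of that part uses the classification of the finite simple groups, and we do not give an explicit threshold.

Our argument shares an ingredient with the proof by Leemans, Moerenhout and O'Reilly-Regueiro~\cite{LMO} that $PSL(2,q)$ and $PGL(2,q)$ are not automorphism groups of chiral polytopes of rank $5$.
They use the fact that the group of a chiral $n$-polytope contains the reflections of an $(n-2)$-face and of the coface of an edge. They locate the resulting subgroups in the subgroup lattice and confront them with the intersection property.
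Here the group is not prescribed. Instead, a bound on the order forces it to be close to the group of a cube, and this also shows where to look for examples. The same reflections are used in the proof of Proposition~\ref{cuts}.
We use Cunningham's ideas on flatness~\cite{Cun} as well.
For $n=4$, the polytope in part~\eqref{main1} is Roli's cube, found by Bracho, Hubard and Pellicer~\cite{BHP}, whose regular cover was described by Monson~\cite{Monson}.

Section~\ref{basic} collects what we need about polytopes and finite groups.
Parts~\eqref{main1} and~\eqref{main2} of Theorem~\ref{main} are proved in Section~\ref{constr}.
In Section~\ref{sym} we show that the group of a small chiral polytope acts on about $n$ points in a very restricted way.
In Section~\ref{kernel} we study the kernel of this action and prove part~\eqref{main3}.
Section~\ref{concl} lists the questions that remain.

\section{Basic notions}\label{basic}

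\subsection{Abstract polytopes and string groups}

For the general theory, see~\cite{ARP,SW}. We only need its translation into groups.

A \emph{string group} of rank $b-a+1$ is a finite group $\La$ with generators $\rho_a,\ldots,\rho_b$ such that $\rho_i^2=1$, and $\rho_i\rho_j=\rho_j\rho_i$ whenever $|i-j|\geq2$. Generators may be trivial.
For an interval $I$ we put $\La_I:=\gen{\rho_i\mid i\in I}$, and we use $\La_{\leq k}$, $\La_{>l}$, and so on, in the obvious sense.
\emph{Duality} reverses the order of the generators.
We call $\La$ \emph{oriented} if some homomorphism to $\{\pm1\}$ sends every $\rho_i$ to $-1$. Its elements are then even or odd, and $Y^+$ denotes the group of even elements of a subgroup $Y$.

We use the same notation in the infinite group
\[
W:=\gen{r_0,\ldots,r_{n-1}\mid r_i^2=1,\ (r_ir_j)^2=1\text{ for }|i-j|\geq2}.
\]
Let $M$ be a normal subgroup of finite index in $W^+$ and let $G:=W^+/M$. Write $\sigma_i$ for the image of $r_{i-1}r_i$ and $G_I$ for the image of $W_I^+$.

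\begin{prop}[{\cite[Theorem 1 and Lemma 10]{SW}}]\label{SW}
The group $G$, with distinguished generators $\sigma_1,\ldots,\sigma_{n-1}$, is the automorphism group of a chiral $n$-polytope if and only if no $\sigma_i$ is trivial, $M$ is not normal in $W$, and
\begin{equation}\label{IP}\tag{IP}
G_{\leq k}\cap G_{\geq l}=G_{[l,k]}\qquad\text{for }1\leq l\leq k\leq n-2.
\end{equation}
This polytope has $2|G|$ flags, and every finite chiral polytope arises in this way.
\end{prop}

A string group $\La=\gen{\rho_a,\ldots,\rho_b}$ is \emph{flat} if $\La=\La_{<b}\La_{>a}$.
For regular polytopes the next lemma is essentially in~\cite{Cun}. We need it without any intersection property.

\begin{lem}\label{flat}
Let $\La=\gen{\rho_a,\ldots,\rho_b}$ be a string group of rank $r$.
\begin{enumerate}
\item If $\La_{[i,j]}=\La_{[i,k]}\La_{[l,j]}$, where $i-1\leq k<j$ and $i<l\leq j+1$, then $\La=\La_{\leq k}\La_{\geq l}$. In particular, if $\La$ is not flat, then no $\La_{[i,j]}$ is flat.
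\item Let $\La$ act transitively on a set, and let $p$ be a point fixed by $\La_{>a}$. Then the orbits $O_j:=p\La_{\leq j}$, for $j\geq a-1$, increase strictly until they fill the set.
\item If $\La$ is not flat, then $\La_{>a}$ and $\La_{<b}$ have index at least $r+1$, and $|\La|\geq(r+1)!$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $\La_{[i,k]}\La_{\geq l}=\La_{[i,j]}\La_{\geq l}$ is invariant under left multiplication by $\La_{[i,j]}$. It is also invariant under left multiplication by each $\rho_h$ with $h>j$, since $\rho_h$ centralises $\La_{[i,k]}$. So it equals $\La_{\geq i}$. Now apply the dual argument to $\La_{\leq k}\La_{\geq l}=\La_{\leq k}\La_{\geq i}$.

(2) The group $\La_{\geq j+2}$ fixes $O_j$ pointwise. If $O_j=O_{j+1}$, this set is therefore invariant under $\La$.

(3) In the action on the cosets of $\La_{>a}$ we have $O_{b-1}\neq O_b$, so the degree is at least $r+1$ by (2). The rest follows by duality and induction.
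\end{proof}

Suppose now that $G=W^+/M$ is the group of a finite chiral polytope of rank $n\geq5$. Put $M':=M^{r_0}$ and
\[
\G:=W/(M\cap M'),\qquad X:=M/(M\cap M'),\qquad X':=M'/(M\cap M').
\]
Then $\G=\gen{\rho_0,\ldots,\rho_{n-1}}$ is an oriented string group, $G=\G^+/X$, and $X\neq1$ is the chirality group of~\cite{BJS}.
Odd elements interchange $X$ and $X'$, and $X\cap X'=1$. Hence no non-trivial element of $X$ commutes with an odd element. In particular, $\G^+_{\leq n-3}$ and $\G^+_{\geq2}$ embed in $G$.
The following is a variant of Cunningham's theorem that a finite chiral polytope cannot have flat regular facets and regular vertex-figures.

\begin{lem}\label{cover}
We have $X\cap\G_{\leq n-3}\G_{\geq1}\subseteq\G_{\geq1}$ and $X\cap\G_{\leq n-3}\G_{\geq2}=1$.
Consequently $\G\neq\G_{\leq n-3}\G_{\geq2}$, and no $\G_{[i,j]}$ with $1\leq i\leq j\leq n-2$ is flat.
\end{lem}

\begin{proof}
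Let $l\in\{1,2\}$ and $x=gh\in X$, with $g\in\G_{\leq n-3}$ and $h\in\G_{\geq l}$. Replacing $g,h$ by $g\rho_2,\rho_2h$ if necessary, we may take both even.
By \eqref{IP} there is $g'\in\G^+_{[l,n-3]}$ with $g^{-1}g'\in X$. This element commutes with $\rho_{n-1}$, so $g=g'$ and $x\in\G_{\geq l}$.
If $l=2$, then $x$ commutes with $\rho_0$, so $x=1$. The last assertion follows from Lemma~\ref{flat}(1).
\end{proof}

\subsection{Groups with a large alternating section}

A \emph{section} of a group is a quotient of a subgroup. We use the following known results, where $k$ is sufficiently large.
\begin{enumerate}
\item[(G1)] A primitive group of degree $k$ that does not contain $A_k$ has order at most $4^k$~\cite{PS}.
\item[(G2)] If $A_k$ is a section of $GL(d,q)$, then $d\geq k-2$. This is \cite[Proposition 5.3.7]{KL} combined with the theorem of Feit and Tits~\cite{FT}.
\item[(G3)] If $T$ is a non-abelian finite simple group, then $\mathrm{Out}(T)$ is soluble. A primitive group with socle $T^t$ has degree at least $5^t$, by the O'Nan--Scott theorem \cite[Chapter 4]{DM}.
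\item[(G4)] The only non-trivial irreducible $\F_2S_k$-module of dimension less than $2k$ is the non-trivial composition factor of the permutation module $\F_2^k$~\cite{James}. We call it the \emph{heart}.
\end{enumerate}
We also use a consequence of the three subgroups lemma. If $E$ is a perfect normal subgroup and $[y,E]$ centralises $E$, then $y$ centralises $E$. Hence, if $E$ centralises every chief factor below a normal subgroup $N$, then it centralises $N$.

\begin{lem}\label{faithful}
Let $k$ be large. If a group with a section $A_k$ acts faithfully on a finite characteristically simple group $N$, then $|N|\geq2^{k-2}$. Moreover, $|N|\geq3^{k-2}$ unless $N$ is a $2$-group.
\end{lem}

\begin{proof}
If $N$ is abelian, use (G2). If $N=T^t$ is not, then $A_k$ is a section of $T$ or of $S_t$ by (G3), so $|N|\geq k!/2$ or $|N|\geq60^k$.
\end{proof}

Let $\La$ be finite and let $\varphi:\La\to S_k$ be onto, with $k\geq5$. The normal subgroups whose image contains $A_k$ are closed under intersection, because $[N,N']\leq N\cap N'$. Let $E(\La)$ be the smallest one.
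It is perfect, and its smallest normal subgroup mapping onto $A_k$ is normal in $\La$. So all its proper normal subgroups lie in $\ker\varphi$, and all its non-trivial quotients map onto $A_k$.

\begin{lem}\label{index}
Suppose that $k$ is large and $|\ker\varphi|<k!/2$. If $U\leq\La$ maps onto $S_k$ and does not contain $E:=E(\La)$, then $|\La:U|\geq2^{k-2}$.
\end{lem}

\begin{proof}
We may take $U$ maximal subject to not containing $E$. Then $EU$ induces a primitive group $Y$ on the cosets of $U$.
The kernel of this action does not contain $E$, so it lies in $\ker\varphi$.
Thus $Y$ maps onto $S_k$, with a kernel $Y_0$ of order less than $k!/2$. A point stabiliser also maps onto $S_k$, so $Y_0\neq1$.
The minimal normal subgroups of a primitive group all have the same order, so the socle $S$ of $Y$ lies in $Y_0$.
If $S$ is abelian, the degree is $|S|$, and Lemma~\ref{faithful} applies to $Y/S$.
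Otherwise $S=T^t$ and $Y/S\leq\mathrm{Out}(T)\wr S_t$, so $t\geq k$ and the degree is at least $5^k$ by (G3).
\end{proof}

\begin{lem}\label{section}
Fix $c>1$ and $0<\eps<1$. A non-flat string group of sufficiently large rank $r$ and of order at most $c^rr!$ has a section $A_k$ with $k\geq(1-\eps)r$.
\end{lem}

\begin{proof}
Let $\La=\gen{\rho_1,\ldots,\rho_r}$ be the group and $s:=\lfloor\eps r/3\rfloor$. The constants $c_1$ and $d$ below depend only on $c$ and $\eps$.
By Lemma~\ref{flat}, $|\La:\La_{>s}|\leq c^rr^s$, so $|\La_{\geq a}:\La_{>a}|\leq c_1r$ for some $a\leq s$.
Consider the sets $O_j$ for the action of $\La_{\geq a}$ on the cosets of $\La_{>a}$. There is $b>r-s$ with $1\leq|O_b\setminus O_{b-1}|\leq d$.

Among the block systems of $\La_{[a,b]}$ on $O_b$ with more than $d$ blocks, choose one with the largest blocks (possibly singletons).
Some block lies in $O_{b-1}$, so $O_{b-1}$ is a union of blocks.
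Replace each $O_j$ with $j\leq b$ by its image in the set of blocks, and let $Y$ be the group induced by $\La_{[a,b]}$.
We still have $O_{b-1}\neq O_b$. Hence $Y$ is not flat and the $O_j$ increase strictly.

Now take a block system of $Y$ with minimal blocks of size $k>1$. It has $t\leq d$ blocks, where possibly $t=1$.
By Lemma~\ref{flat}(2), $O_j$ meets every block when $j\geq a+t$, and then $t$ divides $|O_j|$.
So $tk=|O_b|\geq t(b-a-t)$, which gives $k\geq r-2s-d\geq(1-\eps)r$.
The stabiliser of a block induces a primitive group on it. If that group did not contain $A_k$, then (G1) would give $(b-a+2)!\leq|Y|\leq4^{c_1r}d!$, which is false for large $r$.
\end{proof}

\section{Small chiral polytopes}\label{constr}

In this section we prove parts~\eqref{main1} and~\eqref{main2} of Theorem~\ref{main}. In all our examples the chirality group has order $2$.

\begin{lem}\label{crit}
Let $\G=\gen{\rho_0,\ldots,\rho_{n-1}}$, with $n\geq4$, be an oriented string group with distinct generators such that
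\begin{equation}\label{IPreg}
\G_{\leq k}\cap\G_{\geq l}=\G_{[l,k]}\qquad\text{for }1\leq l\leq k\leq n-2.
\end{equation}
Let $z$ be a central involution, and let $x$ be an even involution with $x^{\rho_i}=xz$ for all $i$. Suppose that
\begin{enumerate}
\item[(a)] $x\notin\G_{\leq n-2}\G_{\geq1}$, or
\item[(b)] $x\in\G_{\geq1}$ and $x\notin\G_{\leq n-2}\G_{\geq2}$.
\end{enumerate}
Then $\G^+/\gen x$ is the automorphism group of a chiral $n$-polytope with $|\G|/2$ flags.
\end{lem}

\begin{proof}
The subgroup $\gen x$ is normal in $\G^+$ but not in $\G$, and it contains no $\rho_{i-1}\rho_i$.
Let $g\in\G^+_{\leq k}$ and $h\in\G^+_{\geq l}$ have the same image modulo $\gen x$.
If $g\neq h$, then $x=g^{-1}h$, so (b) holds and $l=1$.
In either case $g\in\G_{\geq l}$, and so $g\in\G_{[l,k]}$. Hence Proposition~\ref{SW} applies.
\end{proof}

Let $m\geq4$ be even. The standard generators $e_1,\ldots,e_m$ of a real Clifford algebra generate a group of order $2^{m+1}$, in which $e_i^2=1$ and $e_ie_j=ze_je_i$ for $i\neq j$, where $z$ is a central involution.
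Let $D$ be its semidirect product with $S_m$, acting by permuting the $e_i$. Then $D/\gen z$ is the group of signed permutation matrices.
The element $\omega:=e_1e_2\cdots e_m$ maps to $-I$. For every $i$ and every transposition $t$, it satisfies
\begin{equation}\label{omega}
\omega^{e_i}=\omega^t=\omega z,\qquad\omega^2=z^{m/2}.
\end{equation}

\subsection{Case $n\equiv0\pmod4$}

\begin{prop}\label{zero}
If $4$ divides $m$, there is a chiral $m$-polytope of type $\{8,3,\ldots,3\}$ with $2^m\,m!$ flags.
\end{prop}

\begin{proof}
Take $\G:=D$, with $\rho_0:=e_1$ and $\rho_i:=(i,i+1)$ for $1\leq i\leq m-1$. It is oriented by the determinant.
The projection $D\to S_m$ kills $\rho_0$ and fixes the other generators, so \eqref{IPreg} follows from the same property of $S_m$.
The matrix $-I$ is not the product of a matrix fixing the last basis vector and a permutation matrix.
So, by \eqref{omega}, Lemma~\ref{crit}(a) applies with $x:=\omega$. The type is as stated because $(\rho_0\rho_1)^4=z$.
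\end{proof}

Part~\eqref{main1} of Theorem~\ref{main} follows.

\subsection{Case $n\not\equiv0\pmod4$}

We mix $D$ with groups of bounded order. One of them allows an extra generator, and another corrects the square of $\omega$.

Let $T$ be the group of upper unitriangular $4\times4$ matrices over $\F_2$. Put $a_i:=I+E_{i+1,i+2}$ for $i=0,1,2$, and
\[
y:=(a_1a_2)^2=I+E_{24},\qquad c:=I+E_{14}.
\]
Then $c$ is central, $y$ commutes with $a_1$ and $a_2$, and $y^{a_0}=yc$.

If $m\equiv0\pmod4$, let $U:=\{\pm1\}$ and $u_1=u_2=u_3=u:=1$.
If $m\equiv2\pmod4$, let $U\leq GL(8,\mathbb C)$ be generated by
\[
u_1:=\begin{bmatrix}0&-\mathrm i\\\mathrm i&0\end{bmatrix}\oplus\begin{bmatrix}0&-\mathrm i\\\mathrm i&0\end{bmatrix}\oplus\begin{bmatrix}0&1\\1&0\end{bmatrix}\oplus\begin{bmatrix}1&0\\0&1\end{bmatrix}
\]
and the permutation matrices $u_2:=(12)(45)(67)$ and $u_3:=(13)(24)(78)$, and let $u$ be the scalar matrix $\mathrm iI$.
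In both cases $u_i^2=[u_1,u_3]=1$ and $u^2=(-1)^{m/2}$. Put $U_0:=\gen{u_2,u_3}$.

\begin{lem}\label{U}
We have $(u_1u_2)^{20}=1$. Both $u$ and $(u_1u_2)^{10}$ lie in the last term of the derived series of $\gen{u_1,u_2,u_3}$. Moreover, $|U||U_0|\leq2^{35}$.
\end{lem}

\begin{proof}
We may assume $m\equiv2\pmod4$. The matrix $u_1u_2$ permutes the coordinates as a $5$-cycle, and $(u_1u_2)^5=\mathrm{diag}(-\mathrm i,\mathrm i,1,\ldots,1)$.
A transitive group of degree $8$ containing a $5$-cycle is primitive, and contains $A_8$ by Jordan's theorem. So the last term of the derived series induces $A_8$.
Taking commutators with $(u_1u_2)^5$, we see that it contains all diagonal matrices of determinant $1$ whose entries are powers of $\mathrm i$.
Finally, the non-zero entries of each generator have product $1$, so $|U|\leq4^7\cdot8!<2^{30}$, and $U_0$ is dihedral of order $30$.
\end{proof}

In $\Pi:=D\times T\times U\times U_0$, define
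\begin{gather*}
\rho_0:=(1,a_0,1,1),\qquad\rho_1:=(e_1,a_1,u_1,1),\qquad\rho_2:=((1,2),a_2,u_2,u_2),\\
\rho_3:=((2,3),1,u_3,u_3),\qquad\rho_i:=((i-1,i),1,1,1)\quad\text{for }4\leq i\leq m.
\end{gather*}
We regard $D$, $T$ and $U$ as subgroups of $\Pi$. Let $Z$ be the central subgroup of order $8$ generated by $z$, $c$ and $-1\in U$.
Let $\G$ be the image of $\gen{\rho_0,\ldots,\rho_m}$ in the quotient of $\Pi$, of order $|\Pi|/4$, in which these three involutions are identified.

\begin{prop}\label{other}
There are chiral polytopes of ranks $m$ and $m+1$ with at most $2^4\,|U||U_0|\cdot2^m\,m!$ flags.
\end{prop}

\begin{proof}
The string group $\G$ is oriented, by the determinant on $D/\gen z$ together with the $(1,2)$-entry on $T$.
By \eqref{omega}, $x:=\omega yu$ is an even involution with $x^{\rho_i}=xz$ for all $i$.

We first check that $x\in\G_{\geq1}$. Work in $H:=\gen{\rho_1,\ldots,\rho_m}\leq\Pi$.
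This group projects onto $D$ and contains $\rho_4$. So it contains the normal closure $D_0$ of a transposition in $D$, which has index $2$ and contains $\omega$.
The last term of the derived series of $H$ lies in $D_0\times U$, as $T$ and $U_0$ are soluble. Hence $H$ contains $u$ and $(u_1u_2)^{10}$ by Lemma~\ref{U}.
Since $(\rho_1\rho_2)^{10}=((e_1e_2)^5,y,(u_1u_2)^{10},1)$, it also contains $y$.

We now prove \eqref{IPreg}. Let $g\in\G_{\leq k}\cap\G_{\geq l}$.

Suppose that $l=1$. The retraction $T\to\gen{a_1,a_2}$ that kills $a_0$ induces a homomorphism $\G\to\G_{\geq1}/\gen z$ that kills $\rho_0$ and is the natural map on $\G_{\geq1}$. So $g\in\G_{[1,k]}\gen z$.
If $k\geq2$ we are done, because $z=(\rho_1\rho_2)^{20}$.
If $k=1$ we are done too, because $\gen{e_1}\times\gen{a_0,a_1}\times\gen{u_1}$ meets $Z$ trivially, so that $z\notin\G_{\leq1}$.

Suppose that $l\geq2$. Consider the map $\Pi\to S_m\times\F_2\times U_0$ given by the projection of $D$, the $(3,4)$-entry on $T$ and the last coordinate. It kills $Z$, $\rho_0$ and $\rho_1$, and it is injective on $\gen{\rho_2,\ldots,\rho_m}$. So $g\in\G_{[2,k]}$, which settles $l=2$.
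For $l\geq3$, the image of $g$ in $S_m$ lies in $\Sym\{l-1,\ldots,k\}$, which is the image of $\G_{[l,k]}$.
The kernel of $\G_{\geq l}\to S_m$ is trivial if $l\geq4$, and is generated by $v:=(\rho_3\rho_4)^3=(1,1,u_3,u_3)$ if $l=3$.
Only the case $l=k=3$ with $v\neq1$ remains.
Here $u_2$ and $u_3$ are odd permutations, so the first and last coordinates of an element of $\G_{[2,3]}$ have the same sign. Thus $v\notin\G_{[2,3]}$, as required.

As in Proposition~\ref{zero}, the signed permutation matrices show that $x\notin\G_{\leq m-1}\G_{\geq2}$.
So Lemma~\ref{crit}(b) applies to $\G$, and Lemma~\ref{crit}(a) applies to $\G_{\geq1}$. Both polytopes have at most $|\Pi|/8$ flags.
\end{proof}

Taking $m=\nu$ gives part~\eqref{main2} of Theorem~\ref{main}.

\section{Large rank and the symmetric group}\label{sym}

To prove part~\eqref{main3} of Theorem~\ref{main}, it is enough to consider a sequence of chiral polytopes whose ranks $n$ tend to infinity and whose groups satisfy
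\begin{equation}\label{small}
|G|\leq2^{n-1}\,n!.
\end{equation}
In this section and the next, asymptotic notation refers to such a sequence, and all statements are made for $n$ sufficiently large. We keep the notation $\G$, $X$, $X'$ of Section~\ref{basic}.

\begin{lem}\label{top}
Uniformly in $j$, the group $G_{\leq j}$ has an alternating section of degree at least $j-o(n)$, and $G_{\geq j}$ has one of degree at least $n-j-o(n)$.
There is a homomorphism $\varphi:G\to S_m$, with $m=n+o(n)$, whose image contains $A_m$ and whose kernel has order $n^{o(n)}$.
\end{lem}

\begin{proof}
Since $\G^+_{\leq n-3}$ embeds in $G$, we have $|\G_{[1,n-3]}|\leq2^nn!$. Lemmas~\ref{cover} and~\ref{flat}(3) then give $|\G_{[1,j]}|\leq2^nn^3j!$ for $j\leq n-3$.
So Lemma~\ref{section} applies to $\G_{[1,j]}$ whenever $j\geq\eps n$, for any fixed $\eps>0$. With duality, this proves the first assertion.

Hence some composition factor of $G$ has a section $A_k$ with $k\geq n-o(n)$.
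This factor is not sporadic. By (G2) it is not an exceptional group of Lie type, as these are sections of groups $GL(248,q)$.
If it were a classical group of dimension $d$, then $d\geq k-2$ by (G2), and its order would be at least $2^{d^2/8}$, contrary to \eqref{small}.
So it is $A_m$ with $m\geq k$, and \eqref{small} gives $m=n+o(n)$ and $|G|/|A_m|=n^{o(n)}$.
Thus $A_m$ occurs only once and is a chief factor. Let $\varphi$ be the action of $G$ on it.
\end{proof}

Let $\Omega:=\{1,\ldots,m\}$. Given an extension of $\varphi$ from $\G^+$ to $\G$, we call an index $j$ a \emph{cut} if there is a partition $\Omega=\Delta\sqcup\Theta$ such that
\[
\varphi(\G_{<j})=\Sym(\Delta),\qquad\varphi(\G_{>j})=\Sym(\Theta),
\]
and $\varphi(\rho_j)$ is the transposition of a point of $\Delta$ with a point of $\Theta$.
The transpositions at two consecutive cuts share exactly one point. Those at non-consecutive cuts are disjoint.

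\begin{prop}\label{cuts}
The homomorphism $\varphi$ extends to $\G$ in such a way that all but $o(n)$ indices are cuts.
\end{prop}

\begin{proof}
Fix a small $\eps>0$. We consider indices $j$ between $\eps n$ and $(1-\eps)n$.

We first find large orbits. The groups $L:=\varphi(G_{\leq j})$ and $L':=\varphi(G_{\geq j+2})$ commute.
As $\ker\varphi$ is small, the sections in Lemma~\ref{top} survive in the action of $L$ on some orbit $\Delta$, and of $L'$ on some orbit $\Theta$.
Let $\Sigma$ be the union of the $L$-orbits of size $|\Delta|$. There are at most $2/\eps$ of them, so $L'$ induces a group of order at most $m^{2/\eps}$ on $\Sigma$. Hence $\Theta\cap\Sigma=\emptyset$.
Counting points gives $\Sigma=\Delta$, $|\Delta|=j+o(n)$ and $|\Theta|=n-j+o(n)$.
The group induced by $L$ on $\Delta$ has an alternating section of degree greater than $|\Delta|/2$. So it is primitive, and it contains $\Alt(\Delta)$ by (G1).
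Therefore $L'$ fixes $\Delta$ pointwise. Symmetrically, $L'$ induces at least $\Alt(\Theta)$ on $\Theta$, and $L$ fixes $\Theta$ pointwise.
In particular, all other orbits of $L$ and $L'$ have size $o(n)$.

Write $\Delta_j$ and $\Theta_j$ for the largest orbits of $G_{\leq j}$ and $G_{\geq j}$. Then $\Delta_j\subseteq\Delta_{j+1}$ and $\Theta_j\supseteq\Theta_{j+1}$.
We now use the reflections of an $(n-2)$-face, as in~\cite{LMO}. The elements $\alpha_i:=\varphi(\rho_i\rho_{n-1})$ generate $\varphi(G)$.
If $i\leq j$, then $\alpha_i$ normalises $\varphi(G_{\leq j})$, so it preserves $\Delta_j$. If $i\geq j+2$, it fixes $\Delta_j$ pointwise.
By transitivity, $\alpha_{j+1}$ does not preserve $\Delta_j$, and so $\Delta_j\neq\Delta_{j+1}$.
Since $|\Delta_j|=j+o(n)$, the set $\Delta_j\setminus\Delta_{j-1}$ is a single point $p_j$ for all but $o(n)$ of our indices. Dually, $\Theta_j\setminus\Theta_{j+1}$ is a single point $q_j$ for all but $o(n)$ of them.
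Call $j$ \emph{good} if both statements hold at $j-1$, $j$ and $j+1$.

Let $j$ be good. Then $\alpha_j$ induces the transposition $(p_{j-1},p_j)$ on $\Delta_j$. Also, $\alpha_{j+1}$ sends $p_j$ to $p_{j+1}$, and every $\alpha_i$ with $i\neq j,j+1$ fixes $p_j$.
Since $\varphi(\sigma_i)=\alpha_{i-1}\alpha_i^{-1}$, the point $p_j$ is moved by $\sigma_i$ exactly when $i\in\{j,j+1,j+2\}$.
Dually, $q_j$ is moved by $\sigma_i$ exactly when $i\in\{j-1,j,j+1\}$.
So if $p_j=q_i$ with $i$ and $j$ good, then $i=j+1$.
The points $p_j$ with $j$ good are distinct and cover all but $2\eps n+o(n)$ points of $\Omega$, and so do the $q_j$.
It follows that all but $O(\eps n)$ of the indices $0,\ldots,n-1$ are \emph{matched}, meaning that $j$ is good, $p_{j-1}=q_j$ and $p_j=q_{j+1}$.

If $j$ is matched, then $\Delta_j\cup\Theta_{j+2}=\Delta_{j-2}\cup\Theta_j$. This set is invariant under $G_{\leq j}$ and $G_{\geq j}$, which generate $G$. Hence
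\[
\Omega=\Delta_j\sqcup\Theta_{j+2}=\Delta_{j-1}\sqcup\Theta_{j+1}=\Delta_{j-2}\sqcup\Theta_j.
\]
Fix one matched index $j$, and put $t:=(p_{j-1},p_j)$ and $\tau_i:=\varphi(\rho_i\rho_j)t$.
For $i<j$, the permutation $\tau_i$ is trivial outside $\Delta_j$ and agrees with $\alpha_i$ on $\Delta_j$, so $\tau_i^2=1$. The same holds for $i>j$ by duality.
Thus $\tau_i\tau_h=\tau_i\tau_h^{-1}=\varphi(\rho_i\rho_h)$ for all $i,h$. So $r_i\mapsto\tau_i$ defines a homomorphism on $W$ that agrees with $\varphi$ on $W^+$, and it factors through $\G$.

Finally, let $j$ be any matched index. The group $\G_{<j}$ centralises $\G^+_{>j}$, so it preserves $\Theta_{j+1}$ and then fixes it pointwise. Dually, $\G_{>j}$ fixes $\Delta_{j-1}$ pointwise.
Likewise $\rho_j$ fixes $\Delta_{j-2}\cup\Theta_{j+2}$ pointwise, so $\varphi(\rho_j)=(p_{j-1},p_j)$ by transitivity.
If $j-1$ and $j+1$ are also matched, then $\varphi(\G_{<j})$ and $\varphi(\G_{>j})$ contain transpositions, and $j$ is a cut.
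This last paragraph applies to any extension and any $\eps$, so the result follows.
\end{proof}

From now on $\varphi$ denotes this extension, which is onto $S_m$, and $R$ denotes its kernel.
Then $X,X'\leq R$. As $X'$ embeds in $R^+/X$, we have $|R|=n^{o(n)}$.
Let $\rho_a$ and $\rho_b$ be the first and last generators outside $R$. Then $a=o(n)$ and $b=n-o(n)$.

\begin{lem}\label{count}
We have $b-a+1\leq m-1$.
Suppose that equality holds and that $\varphi(\G_{>a})\neq S_m$. Then, for every cut $j$, the generators $\rho_a,\rho_{a+1},\ldots,\rho_j$ act as $(1,2),(2,3),\ldots$ for a suitable numbering of $\Omega$. The dual statement also holds.
\end{lem}

\begin{proof}
Let $j$ be a cut with partition $\Delta\sqcup\Theta$. For $i\leq j+1$, let $O_i$ be the orbit of $\G_{\geq i}$ containing $\Theta$.
The group $\G_{\leq i-2}$ fixes $O_i$ pointwise, so $O_i=O_{i+1}$ implies $O_i=\Omega$.
Let $h$ be the largest index with $O_h=\Omega$. The sets $O_i\setminus O_{i+1}$, for $h\leq i\leq j$, are non-empty and partition $\Delta$.
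Moreover, $\G_{\leq h-2}\leq R$ and $\rho_{h-1}$ fixes $O_{h+1}$ pointwise.
So either $a=h$, or $a=h-1$ and $|O_h\setminus O_{h+1}|\geq2$.
In both cases $j-a+1\leq|\Delta|$. Adding the dual inequality $b-j+1\leq|\Theta|$ gives the first assertion.

Using a cut near $n/4$, we see that $\varphi(\G_{>a})$ contains the symmetric group on more than half of $\Omega$. If it is not $S_m$, it is therefore intransitive, and $a=h$.
If equality holds too, each $O_i\setminus O_{i+1}$ is a single point $y_i$.
For $a\leq i<j$, the generator $\rho_i$ fixes $O_{i+2}$ pointwise and preserves $O_i,O_{i-1},\ldots$, but not $O_{i+1}$. So it acts as $(y_i,y_{i+1})$. Finally, $\rho_j$ transposes $y_j$ with a point of $\Theta$.
\end{proof}

\begin{lem}\label{present}
Let $j$ be a cut and $0\leq i\leq a$. Then $R\cap\G_{\geq i}$ is the normal closure in $\G_{\geq i}$ of $R\cap\G_{[i,j]}$ and $R\cap\G_{\geq j}$.
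\end{lem}

\begin{proof}
Number $\Omega$ so that $\Delta=\{1,\ldots,h\}$ and $\varphi(\rho_j)=(h,h+1)$.
Choose preimages $t_k$ of $(k,k+1)$, with $t_h=\rho_j$, $t_k\in\G_{[i,j-1]}$ for $k<h$, and $t_k\in\G_{>j}$ for $k>h$.
Modulo the normal closure, the $t_k$ generate $\G_{\geq i}$.
Any two of them lie together in $\G_{[i,j]}$, or lie together in $\G_{\geq j}$, or lie on opposite sides of $t_h$ and commute.
So they satisfy the Coxeter relations of $S_m$ modulo the normal closure.
\end{proof}

\section{Large rank and the kernel}\label{kernel}

In this section we prove part~\eqref{main3} of Theorem~\ref{main}.
Let $E:=E(\G)$ and let $C$ be the centraliser of $E$ in $\G$. Then $E\leq\G^+$ and $C\leq R$.
Since $|\G/E|=n^{o(n)}$, Lemma~\ref{flat} shows that every interval of at least $n/100$ generators is flat modulo $E$, and that
\begin{equation}\label{factor}
\G=\G_{\leq k}E\,\G_{\geq l}=\G_{\geq l}E\,\G_{\leq k}\qquad\text{whenever }k-l\geq n/100.
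\end{equation}
Let $K$ be the normal closure of $C\cap\G_{\leq9n/10}$ and $C\cap\G_{\geq n/10}$.

\begin{lem}\label{local}
The following statements and their duals hold.
\begin{enumerate}
\item $X\cap K=1$, and $R\not\leq C$.
\item The generators $\rho_0$ and $\rho_1$ do not both lie in $C$.
\item If $\rho_0\in C$, then $X\leq\G_{\geq1}$ and every element of $C\cap\G_{\geq n/10}$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $C\cap\G_{\leq j}$ is centralised by $\G_{\geq j+2}E$. So, by \eqref{factor}, the normal closure of $C\cap\G_{\leq j}$ lies in $\G_{\leq j+n/50}$. Dually, that of $C\cap\G_{\geq j}$ lies in $\G_{\geq j-n/50}$.

(1) We get $K\subseteq\G_{\leq n-3}\G_{\geq2}$, so $X\cap K=1$ by Lemma~\ref{cover}. If $R\leq C$, then Lemma~\ref{present}, for a cut near $n/2$, gives $X\leq R\leq K$, a contradiction.

(2) Otherwise $\G=\G_{\leq n-3}\G_{\geq2}$, contrary to Lemma~\ref{cover}.

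(3) Here $\G=\G_{\leq n-3}\G_{\geq1}$, so $X\leq\G_{\geq1}$ by Lemma~\ref{cover}.
For $x\in X$, the element $x^{-1}x^{\rho_0}$ lies in the normal closure of $\rho_0$. Hence the image of $X'$ in $G$ lies in $G_{\leq n/50}$.
An odd element of $C\cap\G_{\geq n/10}$ would show in the same way that this image lies in $G_{\geq4n/50}$. It would then be trivial by \eqref{IP}, which is false.
\end{proof}

\subsection{The heart of the permutation module}

Put $R_G:=R^+/X$, the kernel of $\varphi$ in $G$.

\begin{prop}\label{heart}
We have $n-5\leq m\leq n$ and $\varphi(G)=S_m$.
In a chief series of $G$ through $R_G$, exactly one factor $V$ below $R_G$ is not centralised by $E$.
The group $R_G$ centralises $V$, the $S_m$-module $V$ is the heart, and $|R_G|\leq|V|\,n^{O(1)}$.
\end{prop}

\begin{proof}
Suppose that $[R^+,E]\leq X$. This subgroup is normal in $\G$, so it is trivial. Then $[R,E,E]=1$ and $R\leq C$, contrary to Lemma~\ref{local}(1).
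Hence $E$ acts non-trivially on some chief factor $V$ of $G$ below $R_G$, and $|V|\geq2^{m-2}$ by Lemma~\ref{faithful}.
Now \eqref{small} gives $m\leq n$. By Lemma~\ref{count}, $R$ contains $\rho_0$ or $\rho_{n-1}$, and so $\varphi(G)=S_m$.

To bound $m$ from below, we may assume by duality that $a\geq n-1-b$. Then $n-m\leq2a-1$ by Lemma~\ref{count}.
Let $1\leq i<a$, so that $\G_{>i}$ maps onto $S_m$. Suppose that $\G_{>i}$ contains $E(\G_{\geq i})$.
The quotient $\G_{\geq i}/E(\G_{\geq i})$ has order $n^{o(n)}$, so Lemma~\ref{flat} gives $\G_{\geq i}=\G_{[i,n-3]}\G_{>i}$, and then $\G=\G_{\leq n-3}\G_{>i}$. This contradicts Lemma~\ref{cover}.
So $|\G_{\geq i}:\G_{>i}|\geq2^{m-2}$ by Lemma~\ref{index}. As $R^+\cap\G_{\geq2}$ embeds in $R_G$, we obtain
\[
2^{(a-2)(m-2)}\leq|R\cap\G_{\geq2}|\leq2|R_G|\leq2^nn!/m!\leq2^nn^{2a}.
\]
Hence $a\leq3$, so $m\geq n-5$ and $|R_G|\leq2^nn^5$.

By Lemma~\ref{faithful}, $V$ is an elementary abelian $2$-group and is the only factor not centralised by $E$. Its dimension is less than $2(m-2)$.
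By Clifford's theorem and (G2), it is an irreducible $E$-module whose endomorphism field is $\F_2$.
Write $V=A/B$. Then $E$ centralises $R_G/A$, so the actions of $R_G$ and $E$ on $V$ commute. Therefore $R_G$ acts trivially on $V$, and (G4) applies.
\end{proof}

\begin{prop}\label{module}
We have $X,X'\leq C$. The group $\bar R:=R/C$ is an elementary abelian $2$-group. As an $S_m$-module, it has no non-zero vector fixed by $A_m$, and $[\bar R,A_m]\cong V$.
\end{prop}

\begin{proof}
Let $Q$ be the quotient of $R_G$ by the subgroup of its elements centralised by $E$.
As $E$ is perfect, it centralises no non-trivial element of $Q$. So a minimal $G$-invariant subgroup of $Q$ may be identified with $V$, and $[Q,E]=V$.
Since $Q$ centralises $V$, the maps $r\mapsto[r,g]$, for $g\in E$, are homomorphisms $Q\to V$. Their kernels intersect trivially, so $Q$ is elementary abelian.

Let $Q'$ be defined in the same way with $X'$ in place of $X$. Then $N:=R^+/C^+$ embeds in $Q\times Q'$.
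So $N$ is an $\F_2$-module for $\G^+/R^+=S_m$, with no non-zero vector fixed by $A_m$, and $[N,A_m]$ embeds in $V\oplus V$.
By duality we may assume that $\rho_0\in R$. It induces an automorphism $\theta$ of $N$ that commutes with $S_m$, and each $\rho_i$ acts on $N$ as $\varphi(\rho_i)\theta$. We claim that $\theta=1$.

Take a cut $j$ near $n/2$. Let $r\in N$ be the image of an element of $R^+$ lying in $\G_{\leq j}$ or in $\gen{\rho_0}\G_{\geq j}$.
That element commutes with five generators whose images are disjoint transpositions. For each such transposition $t$ we have, in additive notation,
\[
w:=r+r\theta=r+rt.
\]
Any $3$-cycle $g$ is disjoint from two of the five, say $t$ and $t'$. Putting $v:=r+rg\in[N,A_m]$, we get
\[
w+wg=v+vt=v+vt'.
\]
In the heart, $[V,t]\cap[V,t']=0$. So $w=wg$ for every $3$-cycle $g$, and therefore $w=0$.

Let $N_0$ be the preimage in $R^+$ of the fixed space of $\theta$. It is normal in $\G$.
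By what we have just shown, $[\rho_0,\rho_1]\in N_0$, so $\gen{\rho_0}N_0$ is normal in $\G$. This subgroup also contains $R\cap\G_{\leq j}$ and $R\cap\G_{\geq j}$.
By Lemma~\ref{present} it equals $R$. Hence $N_0=R^+$, which proves the claim.

It follows that $X$ and $X'=X^{\rho_0}$ have the same image in $N$. Thus $[X,E]=[X',E]\leq X\cap X'=1$, that is, $X,X'\leq C$.
Consequently $N=Q$. The group $\bar R$ is generated by $N$ and the image of $\rho_0$, so it is elementary abelian. The remaining assertions follow because $E$ is perfect.
\end{proof}

\begin{cor}\label{order}
The polytope has at least $2^m\,m!$ flags. Moreover, $|R|\leq2^mn^{O(1)}$ and $|\G/E|\leq n^{O(1)}$.
\end{cor}

\begin{proof}
The non-trivial group $X'$ embeds in the kernel of $R_G\to Q$. So $|R_G|\geq|X'||V|\geq2^{m-1}$, and $2|G|\geq2^mm!$.
The same inequality and Proposition~\ref{heart} give $|X|\leq n^{O(1)}$, and hence $|R|\leq|V|n^{O(1)}$. Finally, $[R,E]\leq E\cap R$ maps onto $V$.
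\end{proof}

\subsection{The degree $m$}

It remains to show that $m\geq\nu$. We start by using the intersection property to see that $V$ cannot be produced on both sides of the diagram.

\begin{lem}\label{side}
There is a cut $j$, with $n/3<j<2n/3$, such that $R\cap\G_{\leq j}\leq C$ or $R\cap\G_{\geq j}\leq C$.
\end{lem}

\begin{proof}
The groups $\gen{\rho_j,\rho_{j+1}}$, for $j$ in a fixed class modulo $3$, commute with one another.
Any $s$ pairwise commuting non-abelian subgroups generate a group of order at least $2^s$. So, by Corollary~\ref{order}, only $O(\log n)$ of them are non-abelian modulo $E$.
We can therefore choose consecutive cuts $j$ and $j+1$ in the given range such that $\sigma:=\rho_j\rho_{j+1}$ satisfies $\sigma^2\in E$.
The permutation $\varphi(\sigma)$ is a $3$-cycle. By coprime action $[\bar R,\sigma]=[V,\sigma]$. This space has three non-zero vectors, which $\sigma$ permutes cyclically.

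Suppose that some $r\in R\cap\G_{\leq j}$ has non-zero image $\bar r$ in $\bar R$.
Then $\bar r$ is fixed by $\varphi(\G_{>j+1})$. This group and the $3$-cycles in $\varphi(\G_{\leq j+1})$ generate $S_m$, so one of these $3$-cycles moves $\bar r$.
It is conjugate to $\varphi(\sigma)$ in $\varphi(\G_{\leq j+1})$. Hence the image of $R\cap\G_{\leq j+1}$ in $\bar R$ contains $[V,\sigma]$.
Dually, if $R\cap\G_{\geq j+1}\not\leq C$, then the image of $R\cap\G_{\geq j}$ contains $[V,\sigma]$.

Suppose that both happen. Choose $v\in R\cap\G_{\leq j+1}$ and $v'\in R\cap\G_{\geq j}$ with the same non-zero image in $[V,\sigma]$.
Since $\sigma^2\in E$, we have $w:=[v,\sigma^2]=[v',\sigma^2]$. By \eqref{IP}, $w\in\gen\sigma X$.
As $X\leq C$, the image of $w$ in $\bar R$ is fixed by $\sigma$. But it is a non-zero vector of $[V,\sigma]$, a contradiction.
So one of the cuts $j$ and $j+1$ is as required.
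\end{proof}

\begin{lem}\label{degree}
We have $m\geq n-1$. If $m=n-1$, then $b-a+1=m-1$ and, up to duality, $\rho_0\in C$ and one of the following holds:
\begin{enumerate}
\item[(A)] $a=2$, $b=n-1$ and $s:=\rho_1\in R\setminus C$;
\item[(B)] $a=1$, $b=n-2$ and $s:=\rho_{n-1}\in R\setminus C$.
\end{enumerate}
\end{lem}

\begin{proof}
If $i\leq a-2$, then $\rho_i\in R$ is centralised by $\G_{\geq a}$, which maps onto $S_m$. So $\rho_i\in C$ by Proposition~\ref{module}.
By Lemma~\ref{local}(2), $a\leq2$, and if $a=2$ then $\rho_0\in C$ and $\rho_1\notin C$. The dual statements hold at the other end.
Among the generators with index outside $[a,b]$, at most one lies in $C$, by Lemma~\ref{local}(3), and at most one lies outside $C$, by Lemma~\ref{side}.
So $n-2\leq b-a+1\leq m-1$, and the result follows.
\end{proof}

\begin{prop}\label{parity}
If $m=n-1$, then $m$ is even.
\end{prop}

\begin{proof}
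Suppose that $m$ is odd, and use the notation of Lemma~\ref{degree}.
Now $V\cong\F_2^m/\gen{(1,\ldots,1)}$ is a direct summand of $\F_2^m$, so $H^1(A_m,V)=0$ by Shapiro's lemma. By Proposition~\ref{module}, $\bar R=V$.

Let $j$ be the cut given by Lemma~\ref{side}. Put $\La:=\G_{\geq1}$, and let $K_1$ be the normal closure in $\La$ of $C\cap\G_{[1,j]}$ and $C\cap\G_{\geq j}$.
By Lemma~\ref{local}, $X\leq C\cap\La^+$ and $X\cap K_1=1$, and all elements of $C\cap\G_{\geq j}$ are even. We shall prove two statements.
\begin{enumerate}
\item[(i)] Modulo $K_1$, the group $R\cap\La$ is generated by commuting conjugates $s_1,\ldots,s_m$ of $s$, whose images $\bar s_i$ in $V$ are those of the standard basis of $\F_2^m$.
\item[(ii)] All elements of $C\cap\G_{[1,j]}$ are even.
\end{enumerate}
These suffice. By (i), $C\cap\La=K_1\cup K_1s_1\cdots s_m$. By (ii), $K_1\leq\La^+$, whereas $s_1\cdots s_m$ is odd. So $X\leq K_1$, a contradiction.

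We first observe that
\begin{equation}\label{fact}
\text{if }\varphi(\G_{\geq2})=S_m,\text{ then }R\cap\G_{\geq2}\leq C.
\end{equation}
Indeed, $E\not\leq\G_{\geq2}$ by \eqref{factor} and Lemma~\ref{cover}. So Lemma~\ref{index} and Corollary~\ref{order} give $|R\cap\G_{\geq2}|\leq n^{O(1)}$. The image of this group is then a proper submodule of $V$, hence zero.
We also note that the only non-zero vector of $V$ fixed by a point stabiliser $S_{m-1}$ is the image of the corresponding basis vector.

\emph{Case} (A).
The group $\G_{\geq3}$ centralises $s$, so it does not map onto $S_m$. By Lemma~\ref{count}, $\rho_2,\ldots,\rho_j$ act as $(1,2),\ldots,(j-1,j)$, and $\varphi(\G_{\geq3})$ is the stabiliser of $1$.
By \eqref{fact} and Lemma~\ref{present}, $R\cap\G_{\geq2}\leq K_1$.
So, modulo $K_1$, the group $\G_{\geq2}$ is $S_m$, and it permutes naturally $m$ conjugates $s_1=s,s_2,\ldots,s_m$ of $s$.
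They all commute, because $[s_1,s_2]\in C\cap\G_{[1,2]}\leq K_1$. This gives (i).

An element of $C\cap\G_{[1,j]}$ is a product of $k$ conjugates of $s$ under $\G_{[2,j]}$ and an element $g\in R\cap\G_{[2,j]}$.
Here $g$ is even, since $\rho_2,\ldots,\rho_j$ act as transpositions, and $g\in C$ by \eqref{fact}.
As $\bar s_1,\ldots,\bar s_j$ are linearly independent, $k$ is even. This gives (ii).

\emph{Case} (B).
By \eqref{fact}, $\G_{\geq2}$ does not map onto $S_m$. Neither does $\G_{\leq n-3}$, which centralises $s$.
By Lemma~\ref{count} and its dual, we may assume that $\varphi(\rho_i)=(i,i+1)$ for $1\leq i\leq m-1$. This gives (ii).
Since $s\in R\cap\G_{\geq j}$, the choice of $j$ implies that $R\cap\G_{[1,j]}\leq K_1$.

Put $s_m:=s$ and $s_i:=s_{i+1}^{\rho_i}\in\G_{\geq i}$. The $\bar s_i$ are the images of the standard basis, and $\rho_h$ commutes with $s_i$ when $h\leq i-2$.
We show by downward induction on $i$ that $\rho_h$ commutes with $s_i$ modulo $K_1$ when $i<h\leq m-1$.
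If $i\geq j$, their commutator lies in $C\cap\G_{\geq j}$.
If $i<j$ and $h\geq i+2$, then $\rho_h$ commutes with $\rho_i$ and, by induction, with $s_{i+1}$.
If $i<j$ and $h=i+1$, then $(\rho_i\rho_{i+1})^3\in K_1$, so that modulo $K_1$
\[
s_i^{\rho_{i+1}}=s_{i+2}^{\rho_{i+1}\rho_i\rho_{i+1}}=s_{i+2}^{\rho_i\rho_{i+1}\rho_i}=s_{i+2}^{\rho_{i+1}\rho_i}=s_i.
\]
Thus $\rho_1,\ldots,\rho_{m-1}$ permute the $s_i$ naturally modulo $K_1$. As $[s_{m-1},s_m]\in K_1$, the $s_i$ commute modulo $K_1$, and $S:=\gen{s_1,\ldots,s_m}K_1$ is normal in $\La$.

The image in $V$ of an element of $R\cap\G_{\geq j}$ is fixed by $\Sym\{1,\ldots,j-1\}$, so it lies in the span of $\bar s_j,\ldots,\bar s_m$.
Hence $R\cap\G_{\geq j}\leq S$, and $R\cap\La=S$ by Lemma~\ref{present}. This gives (i).
\end{proof}

By Lemma~\ref{degree} and Proposition~\ref{parity}, $m\geq\nu$. Corollary~\ref{order} now gives part~\eqref{main3}, and the proof of Theorem~\ref{main} is complete.

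\section{Conclusion and open problems}\label{concl}

Theorem~\ref{main} gives the size of the smallest chiral polytopes exactly in all large ranks divisible by $4$, and up to a bounded factor in the other ranks. Three questions remain.

The first is the value of $f(n)/(2^\nu\,\nu!)$ for large $n\not\equiv0\pmod4$. The auxiliary groups in Section~\ref{constr} were chosen to keep the proof short, and we expect the true constants to be much smaller than $2^{39}$.

The second is the rank from which part~\eqref{main3} holds. It fails for $n=4$ and $n=6$, and we do not know whether $f(8)=2^8\cdot8!$.

The third is whether, for large $n\equiv0\pmod4$, the polytope of Proposition~\ref{zero} and its dual are the only chiral $n$-polytopes with $2^n\,n!$ flags.

\end{document}
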